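\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Rigidity in nonharmonic analysis]{Rigidity in the nonharmonic analysis of boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

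\begin{abstract}
We show that the pseudo-differential calculus generated by the eigenfunctions of an elliptic operator on a compact manifold, with a local condition on part of the boundary, can contain the differential operators only if the boundary is empty and the manifold is a homotopy torus. The operator may have any order and need not be self-adjoint. If it is strongly elliptic of order two, the torus is flat and the principal symbol has constant coefficients; in order six this last conclusion fails. We also prove an inequality for the minimum modulus of Laplace eigenfunctions on an arbitrary closed manifold. It characterises flat tori without any integrability assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the range of the nonharmonic analysis introduced by Ruzhansky and Tokmagambetov \cite{RT}. Their starting point is a model operator $L$ whose eigenfunctions $u_\xi$ form a basis and have no zeros. An operator $A$ is then written as
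\begin{equation}\label{EQ:quant}
Af=\sum_\xi u_\xi\,\sigma_A(\cdot,\xi)\,\widehat f(\xi),\qquad \sigma_A(x,\xi)=u_\xi(x)^{-1}(Au_\xi)(x),
\end{equation}
and is studied through symbol classes $S^d_{\rho,\delta}$, $0\le\delta<\rho\le1$. The aim is to carry the toroidal calculus of \cite{RTu} over to problems without symmetries. For the development of this theory on manifolds with boundary see e.g. \cite{CKRT}.

To be used for differential equations, such a calculus should contain the differential operators. In the zero-free examples of \cite{RT} the eigenfunctions are exponentials, and it is natural to ask which other geometries can occur. We show that the torus is forced by this requirement alone.

A related problem in spectral geometry was posed by Toth and Zelditch \cite{TZ}: determine the manifolds whose normalised Laplace eigenfunctions are uniformly bounded. They proved flatness when the Laplacian is quantum completely integrable and satisfies a finite complexity condition. In their argument integrability supplies invariant Lagrangian tori, and the solution of the Hopf conjecture by Burago and Ivanov \cite{BI} gives the conclusion. An upper bound on a single eigenbasis is now known not to detect flatness, since the spheres $\mathbb S^n$, $n\ge3$, have uniformly bounded eigenbases; see \cite{DR} and references therein. We show that an asymptotically optimal \emph{lower} bound does detect it, on every closed manifold. Different characterisations of flatness, in terms of products of eigenfunctions, were found recently in \cite{SS,GS}.

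\medskip
Our setting is the following.

\begin{assump}\label{A}
Let $M$ be a compact connected smooth manifold of dimension $n\ge2$, possibly with boundary, with a smooth positive density of mass one. Let $L$ be an elliptic differential operator of order $m\geq 1$ with smooth complex coefficients and principal symbol $p(x,\eta)$, acting on functions or on sections of a Hermitian line bundle. Let $\{u_\xi\}_{\xi\in\mathbb N}$ be a Schauder basis of $L^2(M)$ with
$$
u_\xi\in C^\infty(M),\qquad Lu_\xi=\lambda_\xi u_\xi,\qquad \|u_\xi\|_{L^2}=1 .
$$
With $\jx:=(1+|\lambda_\xi|^2)^{\frac1{2m}}$, assume that $\#\{\xi:\jx\le t\}=O(t^n)$.

If $\partial M\ne\emptyset$, assume that $Bu_\xi=0$ for all $\xi$ on some nonempty open set $\Gamma\subset\partial M$, where $B$ is a differential operator whose principal symbol satisfies $p_B(y,\cdot)\not\equiv0$ for each $y\in\Gamma$.
\end{assump}

By Weyl's inequality, the bound on the number of eigenvalues holds for every elliptic problem with nonempty resolvent set. Nothing is assumed on $\partial M\setminus\Gamma$. Line bundles are allowed in order to include quasi-periodic boundary conditions.

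\begin{defn}[\cite{RT}]
The basis is a \emph{WZ-system} if $\min_M|u_\xi|\ge c\jx^{-N}$ for some $c,N>0$ and all $\xi$.
\end{defn}

In \cite{RT} the same is required of the biorthogonal system, which we do not need. If the first order differential operators $A$ have symbols in $S^1_{\rho,\delta}$, then in particular
\begin{equation}\label{EQ:H}
|\partial_x^\beta\sigma_A(x,\xi)|\le C_{A,\beta}\jx^{1+\delta|\beta|}\quad\text{for all such $A$ and all }\beta .
\end{equation}
This condition does not depend on the choice of difference operators, and it is all that we use. Here is our main result.

\begin{theorem}[Rigidity of the calculus]\label{TH:main}
Under Assumption \ref{A}, let $\{u_\xi\}$ be a WZ-system satisfying \eqref{EQ:H} for some $\delta<1$.
\begin{itemize}
\item[(i)] Then $\partial M=\emptyset$ and $M$ is homotopy equivalent to $\T^n$.
\item[(ii)] Suppose that $\Re p=|\eta|_g^m$ for a Riemannian metric $g$, as is the case for every strongly elliptic operator of order two. Then $(M,g)$ is a flat torus, and $p$ has constant coefficients in its linear coordinates.
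\end{itemize}
\end{theorem}

In Theorem \ref{TH:six} we construct an operator of order six which satisfies the hypotheses of (i) and whose principal symbol is not constant in any coordinates. So the restriction in (ii) cannot be dropped.

\medskip
For the Laplacian no symbol estimates are needed. Let $(M,g)$ be closed and connected, with the volume measure normalised to have mass one. Almost every unit vector $v$ generates a geodesic with an asymptotic cycle $R(v)\in H_1(M,\R)$ in the sense of Schwartzman \cite{Sch}. We put
$$
\kappa(M,g):=\int_{SM}\|R(v)\|\,dv\in[0,1],
$$
where $\|\cdot\|$ is the stable norm and $dv$ is the Liouville probability measure. Then $\kappa=1$ exactly for flat tori, $\kappa\le(b_1(M)/n)^{1/2}$, and $\kappa=0$ if the geodesic flow is ergodic; see Section \ref{SEC:flat}.

\begin{theorem}[Minimum modulus inequality]\label{TH:min}
Every orthonormal basis of complex eigenfunctions of $-\Delta_g$, ordered by eigenvalue, satisfies
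\begin{equation}\label{EQ:min}
\limsup_{J\to\infty}\frac1J\sum_{\xi\le J}\min_M|u_\xi|^2\le\kappa(M,g).
\end{equation}
If it is a WZ-system, then also
\begin{equation}\label{EQ:grad}
\liminf_{J\to\infty}\frac1J\sum_{2\le\xi\le J}\lambda_\xi^{-1}\big\|\nabla|u_\xi|\big\|_{L^2}^2\ge1-\kappa(M,g).
\end{equation}
\end{theorem}

\begin{corollary}\label{COR}
For a closed connected Riemannian manifold the following are equivalent:
\begin{itemize}
\item[(a)] it is a flat torus;
\item[(b)] some orthonormal eigenbasis satisfies $\min|u_\xi|\to1$;
\item[(c)] some orthonormal eigenbasis is a WZ-system with $\max|u_\xi|\to1$;
\item[(d)] some orthonormal eigenbasis is a WZ-system with $\|\nabla|u_\xi|\|_{L^2}=o(\lambda_\xi^{1/2})$.
\end{itemize}
\end{corollary}

The difficulty in both theorems is that the rescaled phases of the eigenfunctions are not compact in $C^1$, and there is no integrable structure to fall back on. We use instead the pairing of the phase with the current of the eigenfunction, which survives the passage to the limit. It shows that the limit phase grows at unit rate along a dense set of rays. In the Riemannian case these rays are therefore minimising, in the manner of Mather's theory \cite{Ma}.

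Zero-free wave functions were connected with Mather's theory by Evans \cite{Ev}. The obstruction to zero-free eigenfunctions when $b_1(M)=0$ is due to Schwartzman, see \cite{Wo}. Our last step, from minimising geodesics to flatness, is the argument of \cite{BI}.

We do not settle the problem of \cite{TZ} for upper bounds alone, nor whether the WZ condition by itself forces a torus. Purely nonlocal boundary conditions, other than those which glue $M$ into a closed manifold, are outside Assumption \ref{A}.

\medskip
The contents of the remaining sections are as follows.
\begin{itemize}
\item Section \ref{SEC:ex}: examples, showing the role of the hypotheses.
\item Section \ref{SEC:plane}: the eigenfunctions are locally plane waves.
\item Section \ref{SEC:meas}: limit measures fill the phase space.
\item Section \ref{SEC:rays}: the limit phase grows along rays.
\item Section \ref{SEC:top}: proof of Theorem \ref{TH:main}(i).
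\item Section \ref{SEC:flat}: proof of Theorem \ref{TH:main}(ii).
\item Section \ref{SEC:lap}: proofs of Theorem \ref{TH:min} and Corollary \ref{COR}.
\end{itemize}
We write $D=-i\partial$, and use the semiclassical calculus, defect measures and the local Weyl law as presented in \cite{Zw}.

\section{Examples of model operators}\label{SEC:ex}

In this section we give three examples which delimit our results.

\begin{example}
On the unit cube, the conditions $f|_{x_j=1}=e^{\alpha_j}f|_{x_j=0}$, imposed also on derivatives, define a flat line bundle over $\T^n$. For every elliptic operator with constant coefficients, the normalised functions $e^{\alpha\cdot x+2\pi ik\cdot x}$, $k\in\Z^n$, satisfy the hypotheses of Theorem \ref{TH:main}. For the Laplacian this is \cite[Example 2.5]{RT}. By Theorem \ref{TH:main}(ii), there are no other principal symbols in the strongly elliptic second order case.
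\end{example}

\begin{theorem}\label{TH:six}
On $(\R/2\pi\Z)^2$ let $b=1+\varepsilon\cos x_1$ and
$$
L=Q^2+D_2^6,\qquad Q=D_1^3+\tfrac12(bD_1+D_1b)D_2^2 .
$$
For small real $\varepsilon\ne0$, the elliptic operator $L$ has an orthonormal eigenbasis with $C^{-1}\le|u_\xi|\le C$ which satisfies \eqref{EQ:H} with $\delta=0$. Its principal symbol is not constant in any local coordinates.
\end{theorem}

\begin{proof}
On functions $e^{ikx_2}f(x_1)$ the operator $Q$ acts as $Q_k=D^3+\frac12k^2(bD+Db)$. For $(s,k)\in\Z^2$ put $T=(1+s^2+k^2)^{1/2}$. We look for an eigenfunction $f=\exp(isx+i\int_0^x\psi)$, with $\psi$ periodic of mean zero. This amounts to
\begin{equation}\label{EQ:ric}
(D^2+3sD+3s^2+k^2)\psi+N(\psi)+\tfrac12D(3\psi^2+k^2b)=\text{const},
\end{equation}
where $N(\psi)=3s\psi^2+\psi^3+k^2(b-1)(s+\psi)$. We use the algebra norms $\|\psi\|_j=\sum_l|\widehat\psi(l)|e^{j|l|}$, $j=0,1$. For $l\ne0$ we have $l^2+3sl+3s^2+k^2\ge c(l^2+T^2)$. Hence the inverse $E$ of the first operator in \eqref{EQ:ric}, defined to be zero on constants, satisfies $\|E\|\le CT^{-2}$ and $\|ED\|\le CT^{-1}$.

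On the ball $\|\psi\|_1\le rT$, $r\le1$, the map
$$
\psi\mapsto-E\big[N(\psi)+\tfrac12D(3\psi^2+k^2b)\big]
$$
is bounded by $C(r^2+|\varepsilon|)T$ and has Lipschitz constant $C(r+|\varepsilon|)$. Choosing first $r$ and then $|\varepsilon|$ small, independently of $s,k$, we get a fixed point $\psi$ which is analytic in $\varepsilon$. The corresponding eigenvalue of $Q_k$ is $s^3+k^2s+O((r^2+|\varepsilon|)T^3)$, so that $\jx\asymp T$. The symbols of $D_1$ and $D_2$ are $s+\psi$ and $k$. This gives \eqref{EQ:H} with $\delta=0$.

Since $\|D\varphi\|_0\le\|\varphi\|_1$, equation \eqref{EQ:ric} implies
$$
(D^2+3s^2+k^2)\psi+N(\psi)=\text{const}+O(T^2)
$$
in the norm $\|\cdot\|_0$. For real $\varepsilon$ the left side has real coefficients, so $\|\Im\psi\|_0\le C(r+|\varepsilon|)\|\Im\psi\|_0+C$. Thus $\Im\psi=O(1)$ and $|f|\asymp1$.

The family $Q_k$ is analytic in $\varepsilon$ and self-adjoint, with a fixed domain and compact resolvent. It therefore has an orthonormal eigenbasis analytic in $\varepsilon$ \cite[Theorem VII.3.9]{Ka}. At $\varepsilon=0$ the eigenvalues $s^3+k^2s$ are simple. So the members of this basis are proportional to our functions $f$ for $\varepsilon$ near $0$, and by analyticity throughout our range. Hence our system is orthogonal and complete.

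Finally, $p=\eta_1^6+2b\eta_1^4\eta_2^2+b^2\eta_1^2\eta_2^4+\eta_2^6$. If $p$ were constant in some coordinates, differentiation at a point with $b'\ne0$ would give $\partial_bp=\sum c_{ij}\eta_i\partial_{\eta_j}p$. The coefficients of $\eta_1^6$ and $\eta_2^6$ force $c_{11}=c_{22}=0$. The remaining terms are odd in $\eta_1$, whereas $\partial_bp$ is even and nonzero.
\end{proof}

\begin{example}
The WZ condition cannot be removed from Corollary \ref{COR}(d). On $\mathbb S^3={\rm SU}(2)$ let $\pi_j$ be the representation of spin $j$. Split its standard weight basis into consecutive blocks of length about $\sqrt j$, and apply the discrete Fourier transform in each block. By the explicit formulae for the ladder operators, each of the three generators acts on each new vector $e_a$ as an imaginary scalar, up to an error $O(j^{3/4})$. Since $|X|u||\le|(X-is)u|$ for real $X$ and $s$, the orthonormal eigenbasis $u=\sqrt{2j+1}\,(\pi_j(x)e_a,e_{a'})$ satisfies $\|\nabla|u|\|_{L^2}=O(j^{3/4})$.
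\end{example}

\section{Eigenfunctions as plane waves}\label{SEC:plane}

In this section we describe the eigenfunctions at the scale of the wavelength. Until the end of Section \ref{SEC:top} we assume the hypotheses of Theorem \ref{TH:main}. The section $u_1/|u_1|$ trivialises the line bundle, so we may suppose that $L$ acts on functions. Write
$$
u_\xi=e^{w_\xi},\qquad w_\xi=r_\xi+i\theta_\xi .
$$
The phase $\theta_\xi$ is a function on the cover $\widehat M$ determined by the kernel of $\pi_1(M)\to H_1(M,\R)$. We define
$$
F=(\Re p)^{1/m},\quad h=(\Re\lambda_\xi)^{-1/m}\qquad\text{if }\Re p>0,
$$
and $F=|p|^{1/m}$, $h=|\lambda_\xi|^{-1/m}$ otherwise. Put $\Sigma=\{F=1\}\subset T^*M$ and $\eta_\xi=h\,d\theta_\xi$. By a \emph{ray} we mean the projection to $M$ or $\widehat M$ of a trajectory in $\Sigma$ of the Hamiltonian field $H_F$.

\begin{lemma}\label{LEM:plane}
As $\xi\to\infty$ we have $h\asymp\jx^{-1}$, and $h^{|\beta|}\partial^\beta w_\xi\to0$ uniformly for $|\beta|\ge2$. For every differential operator $A$ of order $d$ with principal symbol $a$, we have uniformly on $M$
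$$
h^d\sigma_A(x,\xi)=a(x,\eta_\xi(x))+o(1),\qquad F(x,\eta_\xi(x))=1+o(1).
$$
\end{lemma}

\begin{proof}
A vector field $X$ has symbol $Xw_\xi$. So \eqref{EQ:H} gives $|\nabla w_\xi|\le C\jx$, and $\partial^\beta w_\xi=O(\jx^{|\beta|-1+\delta})$ for $|\beta|\ge2$. The first bound and the normalisation imply $|u_\xi|\le C\jx^{n/2}$. Together with the WZ condition this gives $r_\xi=O(\log\jx)$. By Landau's inequality,
$$
\|\nabla r_\xi\|_\infty^2\le C\|r_\xi\|_\infty\|r_\xi\|_{C^2}=o(\jx^2).
$$
Expanding $e^{-w_\xi}Ae^{w_\xi}$ we obtain $\sigma_A=a(x,d\theta_\xi)+o(\jx^d)$. For $A=L$ this reads $\lambda_\xi=p(x,d\theta_\xi)+o(|\lambda_\xi|)$, which gives the assertions about $h$ and $F$.
\end{proof}

\begin{defn}
A pair $(\mu,S)$ is a \emph{limit pair} if, along some sequence $\xi\to\infty$, the numbers $h^m\lambda_\xi$ converge to some $z$, the measures $(\eta_\xi)_*(|u_\xi|^2dx)$ converge weakly to $\mu$, and $h\theta_\xi$, after subtraction of constants, converges to $S$ locally uniformly on $\widehat M$.
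\end{defn}

By Lemma \ref{LEM:plane}, every sequence has such a subsequence, and $\mu$ is supported in $\{p=z\}\subset\Sigma$. Each deck transformation changes $S$ by a constant. For every $C^1$ curve $\sigma$ from $x$ to $y$ in $\widehat M$ we have
\begin{equation}\label{EQ:lip}
S(y)-S(x)\le\int\Phi(\sigma,\dot\sigma)\,dt,\qquad\Phi(x,v):=\max_{\eta\in\Sigma_x}\eta\cdot v .
\end{equation}
In particular, all the functions $S$ have a common Lipschitz constant.

Over the interior $M^\circ$, the measure $\mu$ is the semiclassical defect measure:
\begin{equation}\label{EQ:defect}
(\Op_h(a)u_\xi,u_\xi)\to\int a\,d\mu .
\end{equation}
Indeed, by Lemma \ref{LEM:plane} the $u_\xi$ are bounded in all semiclassical Sobolev spaces, and \eqref{EQ:defect} holds when $a$ is polynomial in $\eta$ and compactly supported in $x\in M^\circ$. Every defect measure is supported in $\{p=z\}$, where such $a$ determine a measure. So \eqref{EQ:defect} also holds for $a\in C_c^\infty(T^*M^\circ)$. From now on, the operators $\Op_h(a)$ have kernels compactly supported in $M^\circ\times M^\circ$.

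\section{Limit measures}\label{SEC:meas}

In this section we use the basis property. For orthonormal bases the first lemma is a familiar consequence of the local Weyl law, see e.g. \cite{GS}.

\begin{lemma}\label{LEM:dense}
For every nonempty open $U\subset\Sigma\cap T^*M^\circ$ there is a limit pair with $\mu(U)>0$.
\end{lemma}

\begin{proof}
Take a nonzero $a\ge0$ in $C_c^\infty$, supported in the cone over $U$, and let $A_t=\Op_{1/t}(a)$. Then $|\operatorname{tr}A_t|\ge ct^n$ for large $t$. The partial sum projections of the basis converge strongly to the identity. Hence the biorthogonal system $\{v_\xi\}$ is bounded in $L^2$, and $\operatorname{tr}A_t=\sum_\xi(A_tu_\xi,v_\xi)$. Therefore
$$
\sum_\xi\|A_tu_\xi\|\ge c't^n .
$$
Since $\lambda_\xi^kA_tu_\xi=A_tL^ku_\xi$, we have $\|A_tu_\xi\|\le C_k\min(1,(t/\jx)^{mk})$. Fix $k$ with $mk>n$. By the counting bound, if $\Lambda$ is a large constant, the indices with $\jx\notin[t/\Lambda,\Lambda t]$ contribute at most $c't^n/2$. There are $O(t^n)$ other indices, so one of them satisfies $\|A_tu_\xi\|\ge c''>0$. Pass to a subsequence which defines a limit pair and has $th\to s\in(0,\infty)$. By \eqref{EQ:defect}, $\int a(x,\eta/s)^2d\mu>0$.
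\end{proof}

Let $P=h^m(L-\lambda_\xi)$, and let $P^*$ be its formal adjoint. The next lemma uses H\"ormander's commutator argument.

\begin{lemma}\label{LEM:normal}
We have $\{\Re p,\Im p\}=0$.
\end{lemma}

\begin{proof}
The symbol $q$ of order $2m-1$ of $[L^*,L]$ is a nonzero real multiple of this bracket, and is odd in $\eta$. If it is not zero, it is positive somewhere. Lemma \ref{LEM:dense} then gives a limit pair and a real $a\in C_c^\infty(T^*M^\circ)$ with $\int qa^2d\mu>0$. For $f=\Op_h(a)u_\xi$ we have $Pf=[P,\Op_h(a)]u_\xi=O(h)$. But
$$
\|Pf\|^2\ge([P^*,P]f,f)=h\Big(\int qa^2d\mu+o(1)\Big),
$$
a contradiction.
\end{proof}

\section{Growth of the phase along rays}\label{SEC:rays}

In this section we prove the main analytic statement of the paper. Write $Z=H_p=X+iY$. By Lemma \ref{LEM:normal}, the real fields $X,Y$ commute and annihilate $p$.

Let $\mathcal U\subset T^*M^\circ\setminus0$ be the union of the set where $X,Y$ are independent and of the interior of its complement. This set is open, dense, conic, and invariant under the local flow of $H_F$. On the second part $dp\wedge d\overline p=0$, so $\arg p$ is locally constant by Euler's identity. Thus each point of $\mathcal U$ lies in a \emph{flow box} with coordinates $(\zeta,y)$, where $\zeta$ ranges over a ball $W\subset\R^k$ and
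$$
Z=\partial_{\zeta_1}+i\partial_{\zeta_2}\quad(k=2),\qquad\text{or}\qquad Z=c_0\partial_\zeta,\ |c_0|=1\quad(k=1).
$$
Fix a limit pair. In a flow box we disintegrate $\mu=\int\mu_y\,d\nu(y)$ into probability measures on $W$. We abbreviate $u=u_\xi$ and put $f=h^{-1}P^*u$.

The following lemma is a version for measures of the propagation along two-dimensional leaves in \cite[Section 7]{DH}.

\begin{lemma}\label{LEM:leaf}
The functions $f$ are bounded in $L^2_{\rm loc}(M^\circ)$. For $\nu$-almost every $y$, the measure $\mu_y$ is equivalent to Lebesgue measure on $W$.
\end{lemma}

\begin{proof}
Let $A=\Op_h(a)$, with $a$ of either kind allowed in \eqref{EQ:defect}. Since $Pu=0$,
\begin{align*}
(Au,f)&=(h^{-1}[P,A]u,u)\to-i\int Za\,d\mu,\\
(Af,u)&=(h^{-1}[A,P^*]u,u)\to i\int\overline Za\,d\mu .
\end{align*}
By Lemma \ref{LEM:normal}, $[L,L^*]$ has order at most $2m-2$. Let $q_0$ be its symbol of this order. Applying the second formula to $h^{-1}[P,A]$ we get
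$$
(Af,f)=(h^{-1}[P,A]f,u)+h^{-2}(A[P,P^*]u,u)\to\int(\overline ZZa+q_0a)\,d\mu .
$$
Taking for $A$ a cut-off function proves the first assertion.

Now take $A=A_0^*A_0$ and expand $\|A_0(f+\tau u)\|^2\ge0$ for $\tau\in\mathbb C$. In the limit we obtain
\begin{equation}\label{EQ:sub}
\int\big((X+\tau_1)^2+(Y+\tau_2)^2+C\big)a\,d\mu\ge0,\qquad\tau_1,\tau_2\in\R,
\end{equation}
where $C=\max_\Sigma|q_0|$. This holds first for squares $a$. Approximating by $\chi^2(a+\varepsilon)$, we get it for all nonnegative $a\in C_c^\infty$.

Test \eqref{EQ:sub} with products $a_1(\zeta)a_2(y)$, using countable dense sets of $a_1,\tau_1,\tau_2$. It follows that \eqref{EQ:sub} holds for almost every $\mu_y$. Fix such a $y$, and let $\varrho_\varepsilon=\mu_y*\phi_\varepsilon+\varepsilon$ with a standard mollifier $\phi_\varepsilon$. On compact subsets of $W$, for small $\varepsilon$,
$$
\Delta\varrho_\varepsilon-2\tau\cdot\nabla\varrho_\varepsilon+(|\tau|^2+C)\varrho_\varepsilon\ge0\quad\text{for all }\tau\in\R^k .
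$$
The choice $\tau=\nabla\log\varrho_\varepsilon$ at a given point shows that $\ell_\varepsilon=\log\varrho_\varepsilon+C|\zeta|^2$ is subharmonic (convex if $k=1$). Then $e^{\ell_\varepsilon}$ is subharmonic and bounded in $L^1_{\rm loc}$, so $\ell_\varepsilon$ is locally uniformly bounded above. Since $\mu_y\ne0$, it does not tend to $-\infty$ locally uniformly. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, a subsequence converges almost everywhere to some $\ell\in L^1_{\rm loc}$. By dominated convergence, $\mu_y=e^{\ell-C|\zeta|^2}d\zeta$.
\end{proof}

\begin{prop}\label{PROP:cal}
Let $(\mu,S)$ be a limit pair, and let $\gamma$ be a ray in $\widehat M$ whose initial covector lies over $\mathcal U\cap\operatorname{supp}\mu$. As long as $\gamma$ stays in the interior,
\begin{equation}\label{EQ:cal}
S(\gamma(t))=S(\gamma(0))+t .
\end{equation}
\end{prop}

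\begin{proof}
We work over a coordinate ball in $M^\circ$, on which $h\theta_\xi\to S$. Let $\psi$ be a smooth real function there, and put $G=h\theta_\xi-\psi$. Let $A$ be a semiclassical differential operator supported in the ball, with principal symbol $a$. We have
$$
\tfrac ih([P,G]Au,u)+\tfrac ih(G[P,A]u,u)=i(GAu,f).
$$
The second term on the left and, by Lemma \ref{LEM:leaf}, the right side are bounded by $C_a\|G\|_\infty$. By Leibniz' rule, $\frac ih[P,G]$ is a sum of semiclassical differential operators multiplied by $h^{|\beta|-1}\partial^\beta G$, $|\beta|\ge1$. By Lemma \ref{LEM:plane} the terms with $|\beta|\ge2$ tend to zero. The terms with $|\beta|=1$ contribute $a\,\partial_\eta p\cdot(\eta_\xi-d\psi)+o(1)$, evaluated at $(x,\eta_\xi(x))$. Using $\eta\cdot\partial_\eta p=mp$, we conclude that
\begin{equation}\label{EQ:divcurl}
\Big|\int a\,(mp-Z\psi)\,d\mu\Big|\le C_a\|S-\psi\|_\infty .
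\end{equation}

Let $\psi_j\to S$ uniformly, with bounded gradients. By \eqref{EQ:divcurl} and the density of polynomials, $Z\psi_j\to mp$ weakly in $L^2(\mu)$ over the ball. On each leaf $\{y=\text{const}\}$ of a flow box $S$ is Lipschitz, and $Z\psi_j\to ZS$ weak-$*$ in $L^\infty(W)$. Since almost all $\mu_y$ are absolutely continuous, $ZS=mp$ holds $\mu$-almost everywhere. Since their densities are positive, it holds Lebesgue almost everywhere on $\nu$-almost every leaf. On such a leaf $p=z$, so $S$ is affine in $\zeta$ with a fixed gradient. By continuity this is true for all $y\in\operatorname{supp}\nu$.

In the box $\operatorname{supp}\mu=W\times\operatorname{supp}\nu$, and $H_F$ is tangent to the leaves because $F$ is a function of $p$. So the trajectory stays in $\mathcal U\cap\operatorname{supp}\mu$. There we have $XS=\eta\cdot\partial_\eta\Re p$ and $YS=\eta\cdot\partial_\eta\Im p$. By the chain rule, $H_FS=\eta\cdot\partial_\eta F=1$.
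\end{proof}

Combining this with Lemma \ref{LEM:dense} we obtain

\begin{corollary}\label{COR:dense}
For a dense set of initial covectors in $\Sigma$, the corresponding ray satisfies \eqref{EQ:cal} for some limit pair, until it meets the boundary.
\end{corollary}

\section{Boundary conditions and topology}\label{SEC:top}

In this section we prove Theorem \ref{TH:main}(i). No convexity of $\Sigma$ is assumed.

\begin{prop}\label{PROP:bd}
The boundary of $M$ is empty.
\end{prop}

\begin{proof}
Suppose not, and let
$$
\mathcal K=\{(y,\eta|_{T_y\Gamma}):\ y\in\Gamma,\ \eta\in\Sigma_y,\ p_B(y,\eta)=0\}.
$$
This is a closed subset of $T^*\Gamma$. Its fibres have measure zero, so it is nowhere dense.

Call $(x,\eta)\in\Sigma$ \emph{exposed} if $\eta$ is the unique maximum point on $\Sigma_x$ of the linear function given by $v=\partial_\eta F(x,\eta)$, and this maximum is nondegenerate. This is an open condition, and it implies that $\Phi$ is smooth near $(x,v)$. For almost every $v\in T_yM$ the maximum is unique, because the convex function $\Phi(y,\cdot)$ is differentiable almost everywhere. For almost every $v$ it is nondegenerate, by Sard's theorem for the Gauss map. So there is a nonempty open set of exposed covectors in $\Sigma|_\Gamma$ whose velocities point strictly outwards. On this set the restriction map to $T^*\Gamma$ is a local diffeomorphism. We may therefore shrink the set so that its image misses $\mathcal K$.

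Flow this set backwards for a short time and apply Corollary \ref{COR:dense}. We find a limit pair and a short ray $\gamma$ from $x\in M^\circ$ to $y\in\Gamma$ satisfying \eqref{EQ:cal}. All its covectors are exposed, and the final one satisfies
\begin{equation}\label{EQ:notK}
(y,\eta|_{T_y\Gamma})\notin\mathcal K .
\end{equation}
Include $\gamma$ in a smooth family of curves $\gamma_{y'}$ in $M$ from $x$ to the points $y'\in\Gamma$ near $y$. Put $\ell(y')=\int\Phi(\gamma_{y'},\dot\gamma_{y'})dt$. This is the action $\int\eta\,dx$ of the lift of $\gamma_{y'}$ to $\Sigma$ by the maximum points. Trajectories of $H_F$ are critical curves of the action in $\Sigma$, so $d\ell(y)=\eta|_{T_y\Gamma}$.

By \eqref{EQ:lip}, $S(y')\le S(x)+\ell(y')$. Equality holds at $y'=y$, by \eqref{EQ:cal} and since $\Phi(\gamma,\dot\gamma)=1$. Hence the function $h\theta_\xi(y')-\ell(y')-|y'-y|^2$ on $\Gamma$ has local maxima at points $y_\xi\to y$. It follows that $\eta_\xi(y_\xi)|_{T\Gamma}\to\eta|_{T_y\Gamma}$. On the other hand, $Bu_\xi=0$ and Lemma \ref{LEM:plane} give $p_B(y_\xi,\eta_\xi(y_\xi))\to0$ and $F(y_\xi,\eta_\xi(y_\xi))\to1$. This contradicts \eqref{EQ:notK}.
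\end{proof}

\begin{lemma}\label{LEM:degree}
Let $M$ be closed and connected, and let $F>0$ be smooth and homogeneous of degree one on $T^*M\setminus0$. Suppose that, for some $c>0$ and some metric lifted from $M$, all rays in $\widehat M$ satisfy $\operatorname{dist}(\gamma(0),\gamma(t))\ge ct$ for $t\ge0$. Then $M$ is homotopy equivalent to $\T^n$.
\end{lemma}

\begin{proof}
Fix $x\in\widehat M$. Define $\mathcal E:T_x^*\widehat M\to\widehat M$ by $\mathcal E(t\eta)=\gamma_\eta(t)$, where $t\ge0$ and $\gamma_\eta$ is the ray with initial covector $\eta\in\Sigma_x$. This map is continuous and proper, and $\mathcal E^{-1}(x)=\{0\}$. In local coordinates $\eta\cdot(\mathcal E(t\eta)-x)=t+O(t^2)$, so its local degree at $0$ is $\pm1$.

The lift of $\mathcal E$ to the universal cover is therefore proper of degree $\pm1$, and so is surjective. Its image contains only one lift of $x$. Hence $\widehat M$ is simply connected. By Poincar\'e duality a proper map of degree $\pm1$ is surjective on homology, so $\widehat M$ is also acyclic, and thus contractible. Its deck group is $\Z^{b_1(M)}$, so $M$ is homotopy equivalent to $\T^{b_1(M)}$. Comparing homology modulo $2$ gives $b_1(M)=n$.
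\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:main}(i)]
By Proposition \ref{PROP:bd}, $M$ is closed. The functions $S$ have a common Lipschitz constant. So Corollary \ref{COR:dense} gives the inequality of Lemma \ref{LEM:degree} for a dense set of rays, and by continuity for all of them.
\end{proof}

\section{Asymptotic cycles and flatness}\label{SEC:flat}

In this section we pass from the topology to the metric. Let $(M,g)$ be closed and connected. For $c\in H^1(M,\R)$ put $\|c\|_*=\inf_{\omega\in c}\max_M|\omega|$. The stable norm $\|\cdot\|$ on $H_1(M,\R)$ is the dual norm. We recall the standard formula (see \cite[Chapter 4]{Gr})
\begin{equation}\label{EQ:dual}
\|c\|_*=\sup\big\{|\langle c,\gamma\rangle|/\operatorname{length}(\gamma):\ \gamma\text{ a closed geodesic}\big\}.
\end{equation}
Indeed, suppose that the supremum is at most $1$, and let $\omega\in c$. Let $\varphi(x)$ be the infimum of $\operatorname{length}(\sigma)-\int_\sigma\omega$ over paths $\sigma$ from a fixed point to $x$. Then $\varphi$ is finite and Lipschitz, and $|\omega+d\varphi|\le1$ almost everywhere. Smoothing $\varphi$ gives $\|c\|_*\le1$. The other inequality is clear.

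Let $\omega_c$ be the harmonic form in $c$, and let $\gamma_v$ be the geodesic with initial vector $v\in SM$. Define $R_T(v)\in H_1(M,\R)$ by
$$
\langle c,R_T(v)\rangle=\frac1T\int_0^T\omega_c(\dot\gamma_v)\,dt .
$$
By Birkhoff's theorem $R=\lim_{T\to\infty}R_T$ exists almost everywhere. In the limit any closed form in $c$ may replace $\omega_c$, so $\|R\|\le1$. The mean of $R$ is zero, so $\kappa=0$ for ergodic flows.

The next proposition is essentially due to Burago and Ivanov \cite{BI}. We give the proof because $M$ is not known in advance to be a torus.

\begin{prop}\label{PROP:BI}
We have $\kappa^2\le b_1(M)/n$. Moreover, $\kappa=1$ if and only if $(M,g)$ is a flat torus.
\end{prop}

\begin{proof}
We may assume that $b_1(M)>0$. By John's theorem on the largest inscribed ellipsoid \cite{Jo}, there are classes $c_i$ with $\|c_i\|_*=1$ and numbers $a_i>0$ with $\sum a_i=b_1(M)$ such that $\|\cdot\|^2\le\sum a_i\langle c_i,\cdot\rangle^2$. The function $\langle c_i,R\rangle$ is the orthogonal projection of $\omega_{c_i}(v)$ onto the invariant functions in $L^2(SM)$. Harmonic forms minimise the $L^2$ norm, so $\int_M|\omega_{c_i}|^2\le1$. Therefore
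\begin{equation}\label{EQ:john}
\kappa^2\le\sum a_i\int\langle c_i,R\rangle^2dv\le\sum a_i\int\omega_{c_i}(v)^2dv\le\frac{b_1(M)}n .
\end{equation}

Suppose that $\kappa=1$. Let $d_T(v)\le T$ be the distance in $\widehat M$ between the ends of the lift of $\gamma_v|_{[0,T]}$. Closed forms are exact on $\widehat M$, so $\liminf d_T/T\ge\|R\|=1$ almost everywhere. The triangle inequality and the invariance of $dv$ give $\int d_T\,dv\ge k^{-1}\int d_{kT}\,dv\to T$ as $k\to\infty$. Hence $d_T\equiv T$, and $b_1(M)=n$ by Lemma \ref{LEM:degree}.

Thus equality holds in \eqref{EQ:john}, and each $\omega_{c_i}(v)$ is constant along geodesics. So the symmetric part of $\nabla\omega_{c_i}$ vanishes. As $\omega_{c_i}$ is closed, it is parallel. The $c_i$ span $H^1(M,\R)$, so there are $n$ orthonormal parallel one-forms. Their integrals define a Riemannian covering of a flat torus by $M$, and $M$ is itself a flat torus. The converse is clear.
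\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:main}(ii)]
Now $F=|\eta|_g$, the rays are unit speed geodesics, and each $S$ is $1$-Lipschitz by \eqref{EQ:lip}. By Corollary \ref{COR:dense} and the Arzel\`a--Ascoli theorem, every lifted geodesic $\gamma_v$ satisfies \eqref{EQ:cal} for some $1$-Lipschitz function $S$ which deck transformations change by constants. These constants define a class $c$, and $\|c\|_*\le1$ by \eqref{EQ:dual}. The function $S$ differs from a primitive of $\omega_c$ by a bounded function. So $\langle c,R(v)\rangle=1$ wherever $R(v)$ exists. Hence $\kappa=1$, and $(M,g)$ is a flat torus.

By Lemma \ref{LEM:normal}, $\Im p$ is constant along geodesics. For a dense set of $\eta$ the straight lines in direction $\eta$ are dense in the torus, so $\Im p$ does not depend on $x$.
\end{proof}

\section{The minimum modulus of Laplace eigenfunctions}\label{SEC:lap}

In this section we no longer assume \eqref{EQ:H}. Let $(M,g)$ be closed and connected, let $-\Delta_gu=h^{-2}u$ with $\|u\|_{L^2}=1$, and suppose that $u=|u|e^{i\theta}$ has no zeros. Then
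\begin{equation}\label{EQ:mad}
\operatorname{div}(|u|^2\nabla\theta)=0,\qquad\Delta_g|u|=(|d\theta|^2-h^{-2})|u| .
\end{equation}
The size of $h\,d\theta$ is now not controlled pointwise. However, the WZ condition gives the sharp bound for its cohomology class.

\begin{lemma}\label{LEM:wind}
If $\min|u|\ge h^N$ along a sequence $h\to0$, with $N$ fixed, then $\limsup h\|[d\theta]\|_*\le1$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a closed unit speed geodesic $\gamma$ of length $\ell$. Let $\chi$ be a cut-off supported in a chart, and let $\widetilde\chi$ be a larger one. By the elliptic parametrix construction,
$$
\chi u=\Op_h(a)(\widetilde\chi u)+O(h^\infty)\quad\text{in }C^\infty,
$$
in the standard quantization, with $a$ supported in $|\eta|_g\le1+\varepsilon$. For $|\tau|\ge(1+2\varepsilon)/h$, the phase $\gamma(t)\cdot\eta/h-\tau t$ has $t$-derivative of modulus at least $c|\tau|$ on the support of $a(\gamma(t),\eta)$. Integrating by parts and using a partition of unity, we see that the Fourier coefficients of $u\circ\gamma$ at such frequencies $\tau$ have absolute sum $O(h^\infty)$.

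So $u\circ\gamma$ is uniformly within $O(h^\infty)$ of a trigonometric polynomial of degree at most $(1+2\varepsilon)\ell/(2\pi h)$. Since $|u|\ge h^N$, the two have the same winding number about zero for small $h$. By the argument principle, the modulus of this number does not exceed the degree. Hence $\limsup h|\int_\gamma d\theta|\le\ell$. Closed geodesics span $H_1(M,\R)$, so the classes $h[d\theta]$ are bounded. By \eqref{EQ:dual}, each of their limit points has norm at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:min}]
For a zero-free eigenfunction put
$$
e(u):=h^2\int|u|^2|d\theta|^2=1-h^2\big\|\nabla|u|\big\|_{L^2}^2 .
$$
Dividing the second equation in \eqref{EQ:mad} by $|u|$ and integrating, we get $\int|d\theta|^2=h^{-2}+\int|\nabla\log|u||^2\ge h^{-2}$. Consequently
\begin{equation}\label{EQ:emin}
e(u)\ge\min|u|^2 .
\end{equation}

For any eigenfunction the current $\Im(\overline u\nabla u)$ is divergence free. It therefore defines a class $\mathcal R(u)\in H_1(M,\R)$ by
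$$
\langle[\omega],\mathcal R(u)\rangle=h\int\omega\big(\Im(\overline u\nabla u)\big).
$$
For zero-free $u$ we may take $\omega=h\,d\theta$, which gives $e(u)=\langle h[d\theta],\mathcal R(u)\rangle$. By Lemma \ref{LEM:wind}, for each fixed $N$,
\begin{equation}\label{EQ:eR}
e(u_\xi)\le(1+o(1))\|\mathcal R(u_\xi)\|\quad\text{whenever }\min|u_\xi|\ge h^N .
\end{equation}

Along a subsequence with defect measure $\mu$, regarded as a measure on $SM$, we have $\langle c,\mathcal R(u_\xi)\rangle\to\int\omega_c(v)\,d\mu$. Since $\mu$ is invariant under the geodesic flow, this means that $\mathcal R(u_\xi)\to\int R_T\,d\mu$ for every $T$. Let $a\ge\|R_T\|$ be smooth on $SM$, and let $A$ be a self-adjoint classical pseudo-differential operator of order zero with principal symbol $a$. Arguing along subsequences, we get $\|\mathcal R(u_\xi)\|\le(Au_\xi,u_\xi)+o(1)$. By the local Weyl law,
$$
\limsup_{J\to\infty}\frac1J\sum_{2\le\xi\le J}\|\mathcal R(u_\xi)\|\le\int a\,dv .
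$$
Letting $a$ tend to $\|R_T\|$, and then $T\to\infty$, we can replace the right side by $\kappa$.

For a WZ-system, this and \eqref{EQ:eR} give \eqref{EQ:grad}. For an arbitrary basis, the indices with $\min|u_\xi|<h$ do not contribute to the left side of \eqref{EQ:min}. To the other indices we apply \eqref{EQ:emin} and \eqref{EQ:eR} with $N=1$. This proves \eqref{EQ:min}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
The exponentials show that (a) implies the other statements. By Theorem \ref{TH:min}, each of (b) and (d) gives $\kappa=1$, and hence (a) by Proposition \ref{PROP:BI}.

It remains to show that (c) implies (d). The function $\varphi=|u_\xi|^2-1$ has mean zero and $\max\varphi\to0$, so $\|\varphi\|_{L^1}\to0$. Since $u_\xi$ is bounded, elliptic estimates give $|\nabla u_\xi|\le Ch^{-1}$, and so $|\Delta_g\varphi|\le Ch^{-2}$. Thus $\int|\nabla\varphi|^2=-\int\varphi\Delta_g\varphi=o(h^{-2})$. Where $|u_\xi|\ge\frac12$ we have $|\nabla|u_\xi||\le|\nabla\varphi|$. The remaining set has measure $o(1)$, and there $|\nabla|u_\xi||\le Ch^{-1}$. This gives (d).
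\end{proof}

\end{document}
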